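# Nonemptiness of affine Deligne–Lusztig sets by linear algebra: a short proof of Reuman's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reuman's thesis determines which affine Deligne–Lusztig sets $X_w(b)$ are nonempty in rank one, and for certain $b$ in $SL_3$ and $Sp_4$. We give a short proof of these results. For basic $b$, in every split group, we show directly that nonemptiness is the solvability of a system of linear inequalities. For $GL_2$ and $GL_3$ and every $b$, we read the answer from the traces of a matrix and its inverse. We use no Deligne–Lusztig reduction, minimal length elements, Hodge–Newton decomposition or class polynomials.

## 1. Results

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$ and uniformizer $\pi$. Let $L$ be the completion of its maximal unramified extension, with Frobenius $\sigma$. Let $G$ be a split connected reductive group over $F$, with split maximal torus $T$, and let $\mathcal B$ be the reduced building of $G(L)$.

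We identify the apartment of $T$ with the real span $V$ of the coroots, so that $\pi^\lambda$ translates by the projection of $\lambda$ to $V$. We give $V$ a Weyl-invariant inner product. Fix an alcove $\mathbf a$ with $0$ in its closure, and let $I\subset G(L)$ be its Iwahori subgroup. An element $w$ of the extended affine Weyl group $\tilde W$ has a length $\ell(w)$, a linear part $\bar w$, and a representative $\dot w\in G(F)$. Write $[b]$ for the $\sigma$-conjugacy class of $b$, and $\kappa:G(L)\to\pi_1(G)$ for the Kottwitz homomorphism. Put
$$X_w(b)=\{x\in G(L)/I:\ x^{-1}b\sigma(x)\in IwI\},\qquad S(b)=\{w:\ X_w(b)\ne\emptyset\}.$$
Thus $w\in S(b)$ if and only if $IwI$ meets $[b]$.

Reuman [R] determines $S(b)$ in the following cases:

- $SL_2$, $GL_2$, $PGL_2$, for all $b$ (he credits these to Kottwitz and Rapoport);
- $SL_3$, $GL_3$, $PGL_3$, for $b=1$ and $b=\operatorname{diag}(\pi^3,\pi^{-1},\pi^{-2})$;
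- $Sp_4$, $GSp_4$, $PSp_4$, for $b=1$.

In rank two he draws a superset $S_1(b)\supseteq S(b)$, defined by folding galleries, and proves equality. For the other $b=\pi^\nu$ in $SL_3$ he obtains a subset of $S(b)$ and conjectures that it is all of $S(b)$. Theorems A and B below give formulas for $S(b)$ in all these cases. Theorem C gives the equality in his own form.

### The basic case

Let $\Phi_w$ be the set of roots $\alpha$ for which some affine root $\alpha+k$ is positive on $\mathbf a$ and negative on $w\mathbf a$. Equivalently, $\lfloor\alpha(wo)\rfloor<\lfloor\alpha(o)\rfloor$ for $o\in\mathbf a$. Put
$$K_w=\sum_{\alpha\in\Phi_w}\mathbb R_{\ge0}\,\alpha^\vee .$$

**Theorem A.** *Let $b$ be basic, for example $b=1$. Then $X_w(b)\neq\emptyset$ if and only if $\kappa(\dot w)=\kappa(b)$ and $wp-p\in K_w$ for some $p\in V$.*

Let $V^{\bar w}$ be the fixed space of $\bar w$. The orthogonal projection $\delta_w$ of $wp-p$ to $V^{\bar w}$ does not depend on $p$.

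**Corollary.** *Let $G$ have semisimple rank two, let $b$ be basic, and let $\kappa(\dot w)=\kappa(b)$. Then $X_w(b)\ne\emptyset$ if and only if $\delta_w=0$ or $\alpha(\delta_w)>0$ for some $\alpha\in\Phi_w$.*

So rotations and reflections of the plane $V$ occur, and nontrivial translations do not. A glide reflection occurs exactly when a minimal gallery from $\mathbf a$ to $w\mathbf a$ crosses some wall against the direction of the glide.

### All classes in $GL_2$ and $GL_3$

Let $G=GL_n$ with $n\in\{2,3\}$, and let $I$ consist of the elements of $GL_n(\mathcal O_L)$ that are upper triangular modulo $\pi$. Write $\dot we_l=\pi^{\lambda_l}e_{u(l)}$, where $u$ is a permutation. Let $[P]$ be $1$ or $0$ according as the statement $P$ is true or false. If $u\ne1$, put
$$\mu_l=\lambda_l+[l>u(l)],\qquad m=\min_l\mu_l,\qquad M=\max_l\mu_l-1,$$
where $l$ runs over the indices moved by $u$.

**Theorem B.** *Let $b\in GL_n(L)$ have slopes $\nu_1\ge\dots\ge\nu_n$. Then $X_w(b)\neq\emptyset$ if and only if $\sum\nu_l=\sum\lambda_l$ and the relevant condition below holds.*

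**(a)** *If $u=1$: $\nu$ is a rearrangement of $\lambda$.*

**(b)** *If $u$ is an $n$-cycle: ($\nu_1=\nu_2$ or $\nu_1\le M$) and ($\nu_{n-1}=\nu_n$ or $\nu_n\ge m$).*

**(c)** *If $n=3$ and $u=(i\,j)$ fixes $k$: label so that $\mu_i\le\mu_j$, and in case of equality so that $j\not\equiv i+1 \pmod 3$. Put $\epsilon=[j\equiv i+1 \pmod 3]$. The condition is that one of the following holds:*

- *(i) $\lambda_k$ is one of the slopes, and the other two are equal or lie in the interval $[m,M]$;*
- *(ii) $\lambda_k,\nu_1,\nu_2,\nu_3$ all lie in the interval $[m+\epsilon,M-\epsilon]$.*

*The same criterion holds for $SL_n$. For $PGL_n$ it applies to lifts of $w$ and $b$ whose determinants have equal valuation; if there are no such lifts, $X_w(b)$ is empty.*

**Theorem C.** *For $G=SL_3$ or $Sp_4$ and every $b=\pi^\nu$, Reuman's superset $S_1(b)$ equals $S(b)$.*

### Previous proofs

*Basic $b$.* Görtz, Haines, Kottwitz and Reuman [GHKR] found the $P$-alcove obstruction to nonemptiness by proving a Hodge–Newton decomposition. They conjectured that it is the only obstruction. After work of Görtz and He [GH], this was proved by Görtz, He and Nie [GHN], also for non-split groups.

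The proof in [GHN] is the simplest complete one I know. It uses the Hodge–Newton decomposition for emptiness. For nonemptiness it follows the obstruction through Deligne–Lusztig reduction and applies the He–Nie theorem on minimal length elements [HN]. The more explicit criteria of [L, S] build on it. Folded galleries were used in [MST] to prove nonemptiness in the shrunken Weyl chambers.

*Non-basic $b$.* Beazley [B] treated all $b$ for $SL_3$ in equal characteristic; see [MV, Example 4.12] for a correction to the tables. She estimates, case by case, the coefficients of the twisted characteristic polynomial of a cyclic vector. Yang [Y1, Y2] treated types $\tilde A_2$ and $\tilde C_2$ by computing class polynomials and applying He's "dimension = degree" theorem [H1].

### What is new

The nonemptiness patterns themselves are known. To my knowledge, the following two proofs are new.

1. **The proof of Theorem A (§3).** We take a solution of the linear inequalities with minimal support and translate it until it becomes a folded gallery. This settles the basic case for split groups of every rank in about a page.
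2. **The proof of Theorem B (§§4–5).** We show that a class meeting $IwI$ does so in an $F$-rational matrix $g$. It then suffices to compute $\operatorname{tr}g$ and $\operatorname{tr}g^{-1}$.

Several ingredients are borrowed, and all are proved here. Lemma 1 is a form of the usual calculus of folded galleries [R, GL]. The minimal support argument is Carathéodory's. Theorem C and the equivalence (1)⇔(2) of Proposition 2 are the superset method of [GHKR]. The idea of removing Frobenius was suggested by He's comparison of ordinary and twisted conjugacy [H2].

## 2. Standard facts

We use the following background.

**(F1) Double cosets** [IM, BT]. We have $G(L)=\bigsqcup_w IwI$. Elements of length zero normalize $I$, and $IxI\cdot IyI=IxyI$ when lengths add. Let $s$ be a simple reflection and $a$ its simple affine root, positive on $\mathbf a$. Then
$$IsI\cdot IyI=\begin{cases}IsyI&\text{if }a>0\text{ on }y\mathbf a,\\ IsyI\cup IyI&\text{otherwise.}\end{cases}$$
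The same statements hold for $G(F)$ and $I_F=I\cap G(F)$, with the same $\tilde W$.

**(F2) The building** [BT]. The group $I$ fixes $\overline{\mathbf a}$ pointwise, and each $I$-orbit in $\mathcal B$ meets $V$ exactly once. Frobenius acts isometrically on $\mathcal B$, fixes $V$ pointwise, and preserves each $IwI$. An isometry of $\mathcal B$ with a finite orbit has a fixed point.

**(F3) Classification of $\sigma$-conjugacy classes** [K]. Each $g\in G(L)$ has a Newton point $\nu(g)$. This is the dominant rational cocharacter such that $(g\sigma)^r$ is $G(L)$-conjugate to $\pi^{r\nu(g)}\sigma^r$ for some $r\ge1$. The class $[g]$ is determined by $\nu(g)$ and $\kappa(g)$, and $\kappa$ is constant on each $IwI$. The element $g$ is *basic* if $\nu(g)$ is central, and a basic class is determined by $\kappa$ alone.

We record two familiar consequences.

**(N1)** *The element $g$ is basic if and only if $g\sigma$ fixes a point of $\mathcal B$.*

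Indeed, $\pi^{r\nu(g)}\sigma^r$ acts on $V$ by a translation, which is trivial exactly when $g$ is basic. In that case $g\sigma$ has a finite orbit. Otherwise it has an unbounded orbit, hence no fixed point.

**(N2)** *If $\operatorname{Cart}$ denotes the Cartan projection relative to $G(\mathcal O_L)$, then*
$$\nu(g)=\lim_{r\to\infty}\tfrac1r\operatorname{Cart}\bigl(g\,\sigma(g)\cdots\sigma^{r-1}(g)\bigr).$$

This follows from (F3), since bounded factors change the Cartan projection by a bounded amount. In particular, the slopes of $g\in GL_n(F)$ are the valuations of its eigenvalues: apply the spectral radius formula to the exterior powers of $g$.

## 3. Proof of Theorem A

Write $w=s_1\cdots s_r\tau$, with $r=\ell(w)$ and $\ell(\tau)=0$. Put $y_j=s_1\cdots s_j$. Let $\beta_j$ be the simple affine root of $s_j$, and put $a_j=\beta_j\circ y_{j-1}^{-1}$. The $a_j$ are exactly the affine roots that are positive on $\mathbf a$ and negative on $w\mathbf a$. Their linear parts $\alpha_j$ therefore run through $\Phi_w$, possibly with repetitions.

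**Lemma 1.** *Let $p,p'\in V$. Then $p'\in IwI\cdot p$ if and only if there are points $p'=p_0,p_1,\dots,p_r=wp$ of $V$ such that, for each $j$,*
$$p_j-p_{j-1}=c_j\alpha_j^\vee,\qquad\text{where } c_j=0\ \text{ or }\ c_j=a_j(p_j)>0. \tag{1}$$

*Proof.* Let $s$ be a simple reflection with simple affine root $a$, and let $q\in V$. Write $q=yq^\circ$ with $q^\circ\in\overline{\mathbf a}$, choosing $y\mathbf a$ on the positive side of $a$ if $a(q)=0$. Applying both sides of the formula in (F1) to $q^\circ$ gives
$$IsI\cdot q=\begin{cases}I\cdot sq&\text{if }a(q)\ge0,\\ I\cdot sq\ \cup\ I\cdot q&\text{if }a(q)<0.\end{cases}$$

Now $IwI\cdot p=Is_1I\cdots Is_rI\cdot\tau p$. By (F2), this set contains $p'$ if and only if there are points $p'=q_0,\dots,q_r=\tau p$ such that, for each $j$, either $q_{j-1}=s_jq_j$, or else $q_{j-1}=q_j$ and $\beta_j(q_j)<0$.

Put $p_j=y_jq_j$, so that $a_j(p_j)=-\beta_j(q_j)$. The first alternative says that $p_{j-1}=p_j$. The second says that $a_j(p_j)>0$ and that $p_{j-1}$ is the reflection $p_j-a_j(p_j)\alpha_j^\vee$ of $p_j$ in the wall of $a_j$. ∎

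*Proof of Theorem A.* Suppose that $g\in IwI\cap[b]$. Then $\kappa(\dot w)=\kappa(b)$, and by (N1) there is $x\in\mathcal B$ with $g\sigma x=x$. Let $p\in V$ lie in the $I$-orbit of $x$. Then $\sigma x$ lies in the same orbit, so $p\in IwI\cdot p$. Summing (1) over $j$ gives $wp-p\in K_w$.

Conversely, suppose that $\kappa(\dot w)=\kappa(b)$ and that
$$wp-p=\sum_{j=1}^r c_j\alpha_j^\vee,\qquad c_j\ge0. \tag{2}$$
Choose a solution $(p,c)$ for which $J=\{j:c_j>0\}$ is as small as possible.

*The roots $\alpha_j$, $j\in J$, are linearly independent as functions on $V^{\bar w}$.* Suppose not. Since $\alpha_j$ is proportional to $(\alpha_j^\vee,\cdot)$, some combination $\sum_{j\in J}d_j\alpha_j^\vee$, with at least one $d_j>0$, is orthogonal to $V^{\bar w}$. It therefore equals $\bar wv-v$ for some $v\in V$. Let $\theta$ be the least of the ratios $c_j/d_j$ with $d_j>0$. Then $(p-\theta v,\ c-\theta d)$ solves (2) with smaller support, a contradiction.

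Put $p_j=p+\sum_{i\le j}c_i\alpha_i^\vee$. By the independence just proved, there is $\xi\in V^{\bar w}$ with
$$a_j(p_j+\xi)=c_j\qquad\text{for all }j\in J.$$
The points $p_j+\xi$ satisfy (1), and they run from $p+\xi$ to $wp+\xi=w(p+\xi)$. By Lemma 1, some $g\in IwI$ fixes $p+\xi$. So does $g\sigma$. Hence $g$ is basic by (N1), and $g\in[b]$ because $\kappa(g)=\kappa(b)$. ∎

*Proof of the Corollary.* As $p$ varies, $wp-p$ fills $\delta_w+(V^{\bar w})^\perp$. So the condition of Theorem A says that $\delta_w$ lies in the projection of $K_w$ to $V^{\bar w}$.

If $\bar w\ne1$, then $\dim V^{\bar w}\le1$, and this is the stated condition. If $\bar w=1$, every $\alpha\in\Phi_w$ has $\alpha(\delta_w)<0$. Then $\delta_w\in K_w$ forces $(\delta_w,\delta_w)\le0$, so both conditions say that $\delta_w=0$. ∎

**Remark.** By Farkas' lemma, (2) has no solution exactly when some $\xi\in V^{\bar w}$ satisfies $\alpha(\xi)\le0$ for all $\alpha\in\Phi_w$ and $(\xi,\delta_w)>0$. This is the $P$-alcove obstruction of [GHKR, GHN], for the parabolic subgroup $P$ defined by $\xi$.

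## 4. Rational representatives

Call $z\in\tilde W$ *straight* if $\ell(z^r)=r\ell(z)$ for all $r\ge1$.

**Proposition 2.** *Let $z$ be straight and $b\in[\dot z]$. Then $IzI\subseteq[b]$, and the following are equivalent:*

1. *$[b]$ meets $IwI$;*
2. *$IwI\subseteq Iy^{-1}I\cdot IzI\cdot IyI$ for some $y\in\tilde W$;*
3. *$[b]$ meets $I_F\dot wI_F$.*

*Proof.* If $g\in IzI$, then $g\sigma(g)\cdots\sigma^{r-1}(g)\in Iz^rI$ for all $r$. By (N2), $\nu(g)=\nu(\dot z)$, so $g\in[b]$ by (F3).

(1)⇒(2). If $x^{-1}\dot z\sigma(x)\in IwI$, take $y$ with $x\in IyI$.

(2)⇒(3). The rules (F1) determine which double cosets occur in a product, and they are the same over $F$ as over $L$. Hence $\dot w\in I_F\dot y^{-1}I_F\dot zI_F\dot yI_F$. So $\dot y^{-1}g\dot y\in I_F\dot wI_F$ for some $g\in I_F\dot zI_F\subseteq[b]$. This element lies in $[b]$ because $\sigma(\dot y)=\dot y$.

(3)⇒(1) is trivial. ∎

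**Lemma 3.** *Translations are straight. Every $\sigma$-conjugacy class of $GL_n(L)$ contains a representative of a straight element.*

*Proof.* Suppose that $z^rp=p+r\delta$ for all $r$, for some $p\in\mathbf a$ and $\delta\in V$. Counting the walls crossed by the segment from $p$ to $z^rp$ shows that $z$ is straight. This covers translations.

By the Dieudonné–Manin theorem, every class in $GL_n(L)$ contains a block diagonal matrix $b$ whose blocks are powers of matrices
$$\tau_d:\quad e_1\mapsto\pi e_d,\qquad e_l\mapsto e_{l-1}\quad(1<l\le d).$$
For any real $x$, the matrix $\tau_d$ moves the point $(x,x+\frac1d,\dots,x+\frac{d-1}d)$ by $(\frac1d,\dots,\frac1d)$. Choosing $x$ generically in each block gives a point $p$, on no wall, with $b^rp=p+r\delta$ for all $r$. Now conjugate by an element of $\tilde W$ that moves $p$ into $\mathbf a$. ∎

## 5. Proof of Theorem B

The condition $\sum\nu_l=\sum\lambda_l$ is the equality of Kottwitz invariants, and we assume it. Part (a) follows from Lemma 3 and the first assertion of Proposition 2.

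By §4 and (N2), it remains to find the possible valuations of the eigenvalues of $g\in I_F\dot wI_F$. After conjugation, $g=h\dot w$ with $h\in I_F$. Here $h\in I_F$ means that the diagonal entries are units and $h_{ab}\in\pi^{[a>b]}\mathcal O$. Put $h'=h^{-1}$, $\Delta=\det g$, and
$$t=\operatorname{tr}g=\sum_l\pi^{\lambda_l}h_{l,u(l)},\qquad t'=\operatorname{tr}g^{-1}=\sum_l\pi^{-\lambda_l}h'_{u(l),l}. \tag{3}$$
If $u(l)\ne l$, the $l$-th terms of these sums lie in $\pi^{\mu_l}\mathcal O$ and $\pi^{1-\mu_l}\mathcal O$ respectively.

The characteristic polynomial of $g$ is
$$Y^2-tY+\Delta\quad(n=2),\qquad Y^3-tY^2+\Delta t'Y-\Delta\quad(n=3).$$
Its Newton polygon gives two facts.

- **(P1)** Suppose that $g$ has slopes $\nu$. If $\nu_{n-1}>\nu_n$, then $\operatorname{val}t=\nu_n$. If $\nu_1>\nu_2$, then $\operatorname{val}t'=-\nu_1$.
- **(P2)** Put $t_\nu=\pi^{\nu_n}$ if $\nu_{n-1}>\nu_n$, and $t_\nu=0$ otherwise. Put $t'_\nu=\pi^{-\nu_1}$ if $\nu_1>\nu_2$, and $t'_\nu=0$ otherwise. (Slopes of multiplicity one are integers.) If $t=t_\nu$ and, for $n=3$, also $t'=t'_\nu$, then $g$ has slopes $\nu$.

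We write $E_{ab}$ for the matrix units.

### Part (b)

By (3), $t\in\pi^m\mathcal O$ and $t'\in\pi^{-M}\mathcal O$. So the condition is necessary, by (P1).

For sufficiency, choose $i\ne j$ with $\mu_i=m$ and $\mu_j=M+1$. If $n=2$, the matrices $h=1+xE_{i,u(i)}\in I_F$ give every $t\in\pi^m\mathcal O$. If $n=3$, take
$$h=1+xE_{i,u(i)}+yE_{u(j),j}\in I_F.$$
Then $(h-1)^2=0$, so $h'=2-h$. Thus $t=\pi^{\lambda_i}x$ and $t'=-\pi^{-\lambda_j}y$, and $(t,t')$ takes every value in $\pi^m\mathcal O\times\pi^{-M}\mathcal O$. In both cases (P2) finishes the proof.

For $n=2$ we have $m+M=\lambda_1+\lambda_2$. The condition then says that the two slopes are equal or lie in $[m,M]$.

### Part (c)

Multiplying $\dot w$ and $b$ by $\pi^{-\lambda_k}$, we may assume that $\lambda_k=0$. Then $\operatorname{val}\Delta=m+M$. Inspecting the orderings of $i,j,k$ gives
$$[i>k]+[k>j]=[i>j]+\epsilon. \tag{4}$$

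**Sufficiency.** If (i) holds, take $h$ block diagonal, with blocks indexed by $\{i,j\}$ and $\{k\}$, and apply the case $n=2$.

If (ii) holds, take
$$h=1+xE_{ij}+\pi^{[i>k]}E_{ik}+yE_{kj}\in I_F .$$
Then
$$t=1+\pi^{\lambda_i}x,\qquad t'=1+\pi^{-\lambda_j}x',\qquad\text{where } x'=\pi^{[i>k]}y-x.$$
By (4), $x$ and $x'$ can be any two elements of $\pi^{[i>j]+\epsilon}\mathcal O$. Since $m+\epsilon\le0\le M-\epsilon$, the pair $(t,t')$ takes every value in $\pi^{m+\epsilon}\mathcal O\times\pi^{\epsilon-M}\mathcal O$. By (ii), one of these values is $(t_\nu,t'_\nu)$.

**Necessity.** For any $h\in I_F$, formula (3) gives
$$t=h_{kk}+\pi^mX,\qquad t'=h'_{kk}+\pi^{-M}X', \tag{5}$$
where $h_{kk},h'_{kk}$ are units and $X,X'\in\mathcal O$. Moreover,
$$\text{if }\epsilon=1,\text{ then }X\text{ is a unit if and only if }X'\text{ is.} \tag{6}$$
Indeed, $\epsilon=1$ implies $\mu_i<\mu_j$, so $X\equiv\pi^{-[i>j]}h_{ij}$ and $X'\equiv\pi^{-[i>j]}h'_{ij}$ modulo $\pi$. The $(i,j)$ entry of $hh'=1$ reads
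$$h_{ii}h'_{ij}+h_{ij}h'_{jj}+h_{ik}h'_{kj}=0.$$
By (4), this gives $h_{ii}X'+h'_{jj}X\equiv0 \pmod\pi$, which proves (6).

*Case 1: $m+\epsilon\le0\le M-\epsilon$.* Suppose that $\epsilon=1$ and that $X,X'$ are units. Then $t$ and $\Delta t'$ both have valuation $m$. The slopes are $(M,0,m)$, and (i) holds.

Otherwise, by (5) and (6), $t$ and $\Delta t'$ both have valuation at least $m+\epsilon$. The Newton polygon then lies on or above the convex polygon with slopes $m+\epsilon,\,0,\,M-\epsilon$, and has the same endpoints. So (ii) holds.

*Case 2: $m+\epsilon>0$.* Then $m\ge0$ and $M\ge m-1+\epsilon\ge0$, so $t$, $\Delta t'$ and $\Delta$ are integral.

One of them is a unit. For if $t$ is not, then $m=0$ and $X$ is a unit, so $\epsilon=1$ and $X'$ is a unit. In that situation $\Delta$ is a unit if $M=0$, and $\Delta t'$ is a unit if $M>0$.

Hence $\nu_3=0$. If $\nu_1>\nu_2$, then $\nu_1=-\operatorname{val}t'\le M$, and so $\nu_2=m+M-\nu_1\ge m$. Thus (i) holds.

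*Case 3: $M-\epsilon<0$.* Statements (5) and (6) are symmetric under exchanging $(t,X,m)$ with $(t',X',-M)$. So the argument of Case 2 applies to $g^{-1}$ and again gives (i).

### $SL_n$ and $PGL_n$

For $SL_n$ the criterion is clearly necessary. Conversely, suppose that $g$ lies in the $GL_n$ double coset of $w$ and has slopes $\nu$. Its determinant is a unit, so by Lang's theorem it equals $x/\sigma(x)$ for some $x\in\mathcal O_L^\times$. After $\sigma$-conjugation by $\operatorname{diag}(x,1,\dots,1)\in I$, we have $g\in SL_n(L)$. It lies in the $SL_n$ double coset of $w$ by (F1), and in $[b]$ by (F3).

A double coset of $PGL_n$ is the image of the double coset of any lift, and Newton points are taken modulo $(1,\dots,1)$. So the assertion for $PGL_n$ follows from (F3). ∎

## 6. Reuman's formulation

*Proof of Theorem C.* The set $S_1(b)$ consists of the "folding results" of certain galleries $\Gamma_E$ from $E$ to $b\sigma E$, one for each alcove $E$ of $\mathcal B$ [R, §§3.1.1–3.1.3, 3.3.1–3.3.2]. Reuman's folding rule is the right-handed form of (F1). So the folding results of a gallery of type $(s_1,\dots,s_r)$ are the $w$ with $IwI\subseteq Is_1I\cdots Is_rI$. In particular $S(b)\subseteq S_1(b)$.

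We recall the definition of $\Gamma_E$. Take Reuman's chosen minimal gallery from $\mathbf a$ to $E$. Let $D$ be its last alcove in $V$, or, if $b=1$, its last alcove in the building of $G(F)$. The relative position $z$ of $D$ and $b\sigma D=bD$ is a translation with $\dot z\in[b]$. If $E=D$, the only folding result is $z$, which lies in $S(b)$.

Otherwise let $D'$ be the next alcove, $e$ the panel between $D$ and $D'$, and $s$ the type of $e$. Let $y$ be the relative position of $D'$ and $E$, so that $\ell(sy)>\ell(y)$. The gallery $\Gamma_E$ runs from $E$ back to $D'$, follows a minimal gallery from $e$ to $be$ (omitted if $b=1$), and then runs from $b\sigma D'$ to $b\sigma E$.

The corresponding product of double cosets is $Iy^{-1}I\cdot Z\cdot IyI$, where
$$Z=IsI\quad(b=1),\qquad Z=IsI\cdot Iz_0I\cdot IsI\quad(b\ne1),$$
and $z_0$ is the shortest element of $\langle s\rangle z\langle s\rangle$. We can write $z$ as one of $z_0$, $sz_0$, $z_0s$, $sz_0s$, with lengths adding. Since $IsI\subseteq IsI\cdot IsI$, in all cases $Z\subseteq IsI\cdot IzI\cdot IsI$.

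The product is therefore contained in $I(sy)^{-1}I\cdot IzI\cdot I(sy)I$. By Proposition 2, every folding result lies in $S(b)$. ∎

The sets $S(b)$ determined in the thesis are therefore as follows. For $SL_3$ we use the notation of Theorem B.

- **$SL_2$, $b=\operatorname{diag}(\pi^r,\pi^{-r})$ with $r\ge0$.** The $w$ of length $2r$, and those of odd length greater than $2r$. Here we use that $\ell(w)=M-m+1$ when $u\ne1$.
- **$SL_3$, $b=1$.** The identity; all $w$ with $u$ a $3$-cycle; and the $w$ with $u$ a transposition such that $\lambda_k=0$ or $m+\epsilon\le\lambda_k\le M-\epsilon$.
- **$SL_3$, $b=\operatorname{diag}(\pi^3,\pi^{-1},\pi^{-2})$.** The six translations conjugate to $b$; the $w$ with $u$ a $3$-cycle, $m\le-2$ and $M\ge3$; and the $w$ with $u$ a transposition that satisfy one of the following:
  - $\lambda_k\in\{3,-1\}$ and $m\le-2$;
  - $\lambda_k=-2$ and $m\le-1$;
  - $m+\epsilon\le\min(\lambda_k,-2)$ and $M-\epsilon\ge\max(\lambda_k,3)$.
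- **$Sp_4$, $b=1$.** The $w$ of finite order, and the glide reflections $w$ with $\alpha(\delta_w)>0$ for some $\alpha\in\Phi_w$.

Theorem B and the Corollary apply equally to $GL_2$, $PGL_2$, $GL_3$, $PGL_3$, $GSp_4$ and $PSp_4$.
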